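\documentclass[reprint,amsmath,amssymb,aps,prd,floatfix,nofootinbib]{revtex4-1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\bz}{\bar\zeta}
\begin{document}

\title{Gravitational waves from the higher modes of scalar clouds:\\ relativistic luminosity and stochastic background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar clouds grown by black-hole (BH) superradiance are a target for ground-based gravitational-wave (GW) detectors. For boson masses $\gtrsim10^{-12}$~eV, the predicted stochastic GW background (SGWB) comes mostly from modes with azimuthal number $m>1$. Their luminosity has been estimated with a flat-space formula, used beyond its range of validity, or computed numerically for a few low values of $m$. Here we solve the emission problem on Kerr at large $m$, for any overtone and without expanding in the coupling $M\mu/m$. We find that: (i) the luminosity scales as $e^{-mS}$, with $S$ given by explicit quadratures; (ii) the flat-space formula is too large by a factor exponential in $m$; (iii) for spins $\gtrsim0.43$ the lowest GW multipole no longer dominates. We also obtain the prefactor for $M\mu\sim\sqrt m$. For a free field, these results give the large-$m$ part of the SGWB in closed form. It is carried by overtones that earlier forecasts discarded.
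\end{abstract}

\maketitle

\section{Introduction}

GW observations can test for ultralight bosons through their gravitational coupling alone. A scalar of mass $\mu$ (we use $G=c=\hbar=1$) extracts spin from a BH of mass $M$ until its frequency satisfies $\omega=m\Omega_{\rm H}$, where $\Omega_{\rm H}$ is the angular velocity of the horizon. The resulting cloud annihilates into gravitons of frequency $2\omega$~\cite{AD}, and the cosmic population of clouds produces a SGWB~\cite{Brito17}.

Yuan, Brito and Cardoso~\cite{YBC} found that modes with $m>1$ dominate this background above $10^{-12}$~eV, and forecast that third-generation detectors could reach $2\times10^{-11}$~eV. They kept the fundamental tone $n=m+1$ of each $l=m$ mode, with $m$ up to 8. For the reduced luminosity $\F\equiv\dot E_{\rm GW}M^2/M_S^2$ of a cloud of mass $M_S$, they used the flat-space result of Yoshino and Kodama~\cite{YK},
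\begin{equation}\label{flat}
\F_{\rm flat}=\frac{16^{m+1}m(2m-1)[(2m-2)!\,(2m+1)!]^2}{(m+1)^{4m+9}\,(m!)^4\,(4m+2)!}\,\alpha^{4m+10},
\end{equation}
where $\alpha=M\mu$. The same method was then applied to LIGO--Virgo data~\cite{YJH}.

The higher modes that matter have $\alpha/m\sim0.1$--$0.5$, where Eq.~\eqref{flat} is uncontrolled. Kerr luminosities were computed numerically for $m\le3$ in Ref.~\cite{YK} and for $m\le2$ in \texttt{SuperRad}~\cite{SuperRad}. The analytic estimates of Refs.~\cite{BCP,GBZ} assume $\alpha\ll1$. Recent forecasts use the Kerr luminosity for $m=1$ only~\cite{Blas}, or concentrate on interactions within the cloud~\cite{GBY,CSW,FR,Benabou}. We know of no analytic relativistic result for high $m$.

We provide such a result below. Our main formulas are the exponent of the luminosity, Eqs.~\eqref{main}--\eqref{Sb}, and an explicit replacement for Eq.~\eqref{flat}, Eq.~\eqref{composite}. We then work out their consequences for the SGWB. The method is Landau's complex-contour evaluation of semiclassical matrix elements~\cite{LL}, applied to the radial and angular integrals together. As in Ref.~\cite{YBC}, the scalar is a free test field.

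\section{Saturated clouds and GW emission}

Unless stated otherwise we set $M=1$, so that the spin is $a=\chi$. We write $\kappa=\sqrt{1-a^2}$, $r_\pm=1\pm\kappa$, $\Delta=(r-r_+)(r-r_-)$, $\Omega\equiv\Omega_{\rm H}=a/2r_+$ and $x=\cos\theta$. The cloud is $\Phi=\psi+\psi^*$, with $\psi=R(r)Y_s(x)e^{im\varphi-i\omega t}$, $l=m$ and $\omega=m\Omega$. The emitted waves have frequency $2\omega$ and azimuthal number $2m$. They are also at the superradiant threshold, and carry no energy through the horizon.

We first simplify the source of the spin $-2$ Teukolsky equation, taken in the form of Ref.~\cite{ST}. Up to rescaling, the tetrad derivatives that enter it are two commuting vector fields, which act on $\psi$ as
\begin{equation}
\partial_1=\partial_r+\frac{im\hat K}{\Delta},\qquad
\partial_2=-\partial_x+\frac{m}{1-x^2}-a\omega ,
\end{equation}
where $\hat K=\Omega(r^2-r_+^2)$. Let $\zeta=r-iax$, $\bz=r+iax$ and $\psi_i=\partial_i\psi$. The trace term of the stress tensor drops out, and the radial source is $-2\pi\Delta^2$ times the angular projection of
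\begin{align}
\T&=\frac{1-x^2}{2\zeta^3}\left[\partial_1(\zeta^4N_1)+\partial_2(\zeta^4N_2)\right],\\
N_1&=\partial_1(\psi_2^2/\bz)-\bz^{-2}\partial_2(\bz\psi_1\psi_2),\nonumber
\end{align}
with $N_2$ given by $1\leftrightarrow2$. Define
\begin{equation*}
H_{11}=\psi_{11},\quad H_{22}=\psi_{22},\quad H_{12}=\psi_{12}-\frac{\psi_2-ia\psi_1}{\bz}.
\end{equation*}
Direct differentiation gives $N_1=(\psi_2H_{12}-\psi_1H_{22})/\bz$, the same with $1\leftrightarrow2$, and $\partial_1N_1+\partial_2N_2=2(H_{12}^2-H_{11}H_{22})/\bz$. Hence, exactly,
\begin{equation}\label{source}
\T=(1-x^2)\Big[\frac{\zeta}{\bz}\,(H_{12}^2-H_{11}H_{22})+2(N_1+iaN_2)\Big].
\end{equation}
The luminosity, including the negative-frequency terms, is
\begin{equation}\label{Z}
\dot E_{\rm GW}=\frac{\pi}{32\omega^4}\sum_{\ell\ge2m}|Z_\ell|^2,\quad
Z_\ell=2\pi\!\int\! dr\,dx\,R^{\rm in}Y_\ell\,\T .
\end{equation}
Here the dependence on $t$ and $\varphi$ has been stripped off, and $Y_s$ and the spin $-2$ harmonic $Y_\ell$ have unit norm on the sphere. The ingoing solution $R^{\rm in}$ has incident part $r^{-1}e^{-2i\omega r_*}$.

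\subsection{Luminosity of modes $m\gg1$}

We take $m\to\infty$ at fixed $\chi\in(0,1)$ and fixed $v=\alpha/m$. The symbols $\doteq$ and $\lesssim$ will denote relations that hold up to factors $e^{o(m)}$.

On threshold, $1-a\Omega=r_+/2$. We label the GW multipoles by a number $b\ge0$, writing their radial separation constant as $m^2(r_+^2+4v^2b^2)+O(m)$. Any fixed $\ell-2m$ corresponds to $b=0$. The radial WKB solutions are $\exp(\pm m\!\int\!\sqrt{V_s}\,dr/\Delta)$ for the scalar and $\exp(\pm2m\!\int\!\sqrt{V_b}\,dr/\Delta)$ for the graviton, with
\begin{align}
V_s&=\Delta\left(\tfrac14r_+^2+v^2r^2\right)-\hat K^2=r(r-r_+)P(r),\nonumber\\
P&=(v^2-\Omega^2)r^2-r_-\left(v^2+\tfrac14\right)r+\tfrac12r_+,\\
V_b&=V_s+v^2(b^2-r^2)\Delta .\nonumber
\end{align}
The angular solutions have the same form, with $\Delta\to1-x^2$ and with the potentials
\begin{align}
\Theta_s&=x^2\left[1+a^2(v^2-\Omega^2)(1-x^2)\right],\\
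\Theta_b&=\Theta_s-v^2(1-x^2)(b^2+a^2x^2).\nonumber
\end{align}

The cloud lies between the roots $r_p\le r_a$ of $P$. These are real and exceed $r_+$ when
\begin{equation}
\Omega\le v\le v_c,\qquad v_c^2=(1+\sqrt\kappa)^{-2}-\tfrac14 .
\end{equation}
The upper end is the fundamental tone, for which $r_p=r_a$ (see also Ref.~\cite{Hod}). The lower end describes marginally bound overtones, with $n\gg m$ but $n$ polynomial in $m$.

Sign checks at $r=0$ and $r_\pm$ show that $V_b$ has roots $r_2<0\le r_3<r_-$, $r_+$ and $r_1>r_+$. For $b<r_p$, checking at $r=b$ also gives $r_3\le b<r_1$. Similarly,
\[
\Theta_b=a^2\Omega^2(x^2-x_1^2)(x^2+y_1^2),\qquad x_1<1,\quad y_1>b/a .
\]

We define three tunneling integrals,
\begin{align}
w_s(r)&=\int_r^{r_p}\frac{\sqrt{V_s}}{\Delta}\,dr',\qquad
w_b(r)=\int_r^{r_1}\frac{\sqrt{V_b}}{\Delta}\,dr',\nonumber\\
A_b(y)&=\int_0^y\frac{\sqrt{-\Theta_b(iy')}-\sqrt{-\Theta_s(iy')}}{1+y'^2}\,dy' ,
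\end{align}
and set the first two to zero when $r$ exceeds the upper limit. Our main result is
\begin{equation}\label{main}
\lim_{m\to\infty}\frac{\ln\F}{m}=-S,\qquad S=\min_{0\le b\le r_p}S_b ,
\end{equation}
where, with $\bar b=\max(b,r_+)$,
\begin{equation}\label{Sb}
S_b=4\left[w_s(\bar b)-w_b(\bar b)+A_b(b/a)\right].
\end{equation}
The derivation assumes $2v^2r_-\le1$. This covers all $l=m$ clouds with $\chi\le0.999$, and the marginally bound ones at every $\chi<1$.

Equation~\eqref{flat} has the exponent $S_{\rm flat}=-4\ln2v$. To compare the two, take $v=v_c\ll1$, so that $w_s(r_+)\simeq\ln(2/v^2)-1$. For $\rho=r-1\gg1$ we have $V_0/\Delta^2\simeq\rho^{-2}-v^2(1+4/\rho)$. Its Coulomb term lowers $w_0(r_+)$ from $\ln(4/v)-1$ by $\pi v$. Thus
\begin{equation}
S_0=S_{\rm flat}+4\pi v+O(v^2\ln v).
\end{equation}
The flat formula therefore misses a factor of about $e^{-4\pi\alpha}$, even when $\alpha/m$ is small. Table~\ref{tab} gives values at finite $v$.

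\begin{table}[t]
\caption{\label{tab}Exponents of the luminosity, $\F\doteq e^{-mS}$, and of the growth rate, $\omega_I\doteq e^{-2mW}$ with $W=w_s(r_+)$. The integrals were evaluated by hand, and the last digit of $S$ is uncertain by a few units.}
\begin{ruledtabular}
\begin{tabular}{c|ccccc|ccc}
&\multicolumn{5}{c|}{$n=m+1$}&\multicolumn{3}{c}{$n\gg m$}\\
$\chi$&$v_c$&$S_{\rm flat}$&$S_0$&$S$&$2W$&$\Omega$&$S$&$2W$\\\hline
0.4&0.105&6.24&7.32&7.32&8.30&0.104&6.08&7.68\\
0.7&0.209&3.49&5.40&5.22&5.57&0.204&3.96&4.93\\
0.9&0.336&1.59&4.48&3.77&4.01&0.313&2.47&3.30\\
0.99&0.528&$-0.22$&4.39&2.53&3.28&0.434&1.24&2.23
\end{tabular}
\end{ruledtabular}
\end{table}

Differentiating Eq.~\eqref{Sb} locates the dominant multipole. The endpoint terms cancel, leaving $dS_b/db=4v^2b\,(T_\theta-T_r)$, with
\begin{equation}
T_\theta=\int_0^{b/a}\!\frac{dy}{\sqrt{-\Theta_b(iy)}},\qquad T_r=\int_{\bar b}^{r_1}\!\frac{dr}{\sqrt{V_b}} .
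\end{equation}
As $b\to r_p$ we have $T_r\to0$, so the minimum lies below $r_p$. As $b\to0$ we have $T_\theta\to\sigma^{-1}{\rm arsinh}(\sigma/av)$, where $\sigma^2=1-a^2\Omega^2$. For the fundamental tone, $T_r$ exceeds this value once $\chi\gtrsim0.43$, and the emission is then dominated by multipoles with $\ell-2m\propto m$. Higher multipoles were indeed seen to matter at large $\alpha$ in the numerical results of Ref.~\cite{YK}.

\subsection{Upper bound on all multipoles}

We first show that $\F\lesssim e^{-mS}$, by moving the integration in Eq.~\eqref{Z} onto explicit descending contours.

We use WKB approximations in the upper half of the $r$ plane and the first quadrant of the $x$ plane, and by reflection elsewhere. All turning points lie on the boundaries of these domains, which the action integrals map onto polygons. The standard error bounds then apply along paths on which the real part of the action is monotonic~\cite{Olver}. Neighborhoods of turning points and singular points only change powers of $m$. So do displacements of a contour by $O(1/m)$, which we use to avoid the pole of $\T$ at $\bz=0$.

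\emph{Angular integral.} For fixed $r$, this pole is at $x=ir/a$. We claim that, for $0\le y\le\min(b,{\rm Re}\,r)/a$,
\begin{equation}\label{ang}
\Big|\int_{-1}^1Y_\ell\,\T\,dx\Big|\lesssim|R|^2e^{-2mA_b(y)},
\end{equation}
where $|R|$ stands for the WKB envelope.

Let $Q_\pm$ be the solutions of the graviton angular equation that decay as $x\to\pm\infty$. Their jumps across $(-1,1)$ are multiples of the regular solution, and we normalize both jumps to $Y_\ell$. The integral over $[0,1]$ is then a loop integral of $Q_+\T$. We open the loop onto the segments $[0,\pm iy]$ and the half-lines ${\rm Im}\,x=\pm y$, ${\rm Re}\,x>0$. We treat $[-1,0]$ in the same way, using $Q_-$.

Only $Q_+-Q_-$ survives on the vertical segments. This difference has no jump, so it is a single solution throughout the non-oscillatory interval $(-iy_1,iy_1)$ and is bounded by its values at the ends. Both $Q_+$ and $Q_-$ decay all the way from the origin to $\pm iy_1$. Since $y<y_1$, these segments contribute less than the points $\pm iy$, where the integrand has the size stated in Eq.~\eqref{ang}.

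Along the half-line in the first quadrant,
\begin{equation}
\frac{d\ln|Q_+Y_s^2|}{d\,{\rm Re}\,x}\simeq-2mv^2\,{\rm Re}\,\frac{b^2+a^2x^2}{\sqrt{\Theta_s}+\sqrt{\Theta_b}} .
\end{equation}
Let $\gamma=\arg(b^2+a^2x^2)$. Because $y\le b/a$, we have $0<\gamma<\pi/2$ and $\gamma\le\arg(x^2+y^2)\le2\arg x$. The factorized potentials give
\begin{align*}
2\arg x-\tfrac\pi2&<\arg\sqrt{\Theta_s}\le\arg x,\\
0&<\arg\sqrt{\Theta_b}<\tfrac12(\pi+\gamma).
\end{align*}
Both roots, and hence their sum, have argument within $\pi/2$ of $\gamma$. The integrand therefore decreases strictly along the half-line, and Eq.~\eqref{ang} follows.

\emph{Radial integral for $b\le r_p$.} Split $R^{\rm in}=R^\uparrow+R^\downarrow$ into its outgoing and incoming parts. Inside the barrier, $R^\uparrow\simeq-R^\downarrow$ has size $e^{2mw_b}$, while their sum has size $e^{-2mw_b}$. We move the $R^\uparrow$ term onto the line $r=b+it$ with $t>0$, and the $R^\downarrow$ term onto $t<0$. This is done at real $x$, so no pole is crossed.

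If $b>r_+$, we leave the segment $[r_+,b]$ in place. If $b<r_+$, the contours first follow the two sides of the real axis from $r_+$ back to $b$. Both potentials are negative there, so the envelope of $R^2R^\uparrow$ is constant. It does not change on passing $r_-$, because $V_s(r_-)=V_b(r_-)$. The opposite WKB waves also occur on this segment, with no larger modulus, and their terms decay away from the axis.

On the vertical line,
\begin{equation}
\frac{d\ln|R^2R^\uparrow|}{dt}\simeq-2mv^2\,{\rm Im}\,\frac{r^2-b^2}{\sqrt{V_s}+\sqrt{V_b}} .
\end{equation}
Write $\phi_c=\arg(r-c)$. This angle increases with $c$, and $\phi_0\le2\phi_{-b}$. Since $\arg(r^2-b^2)=\pi/2+\phi_{-b}$, the integrand decreases strictly if
\begin{align*}
2\arg\sqrt{V_s}&=\phi_0+\phi_{r_+}+\phi_{r_p}+\phi_{r_a}-2\pi,\\
2\arg\sqrt{V_b}&=\phi_{r_+}+\phi_{r_1}+\phi_{r_2}+\phi_{r_3}-\pi
\end{align*}
both lie within $\pi$ of $2\phi_{-b}$. For $V_s$ this follows from $\phi_{r_p},\phi_{r_a}\ge\pi/2$ and $\phi_0\le2\phi_{-b}$. For $V_b$ the lower inequality follows from $\phi_{r_+},\phi_{r_1}>\phi_{-b}$.

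For the upper inequality, note that the roots of $V_b$ sum to zero. Thus $r_1+r_2<0$ and $\phi_{r_1}+\phi_{r_2}<\pi$. It remains to show that $\phi_{r_+}+\phi_{r_3}\le\pi+\phi_0$, which is immediate if $b\ge r_+$. For $b<r_+$ it follows from
\[
\tan(\phi_{r_3}-\phi_0)=\frac{tr_3}{b(b-r_3)+t^2}\le\frac{t}{r_+-b},
\]
which holds provided that $r_3\le c\equiv b^2/r_+$. If $c\ge r_-$, this is automatic. Otherwise we use
\[
\frac{V_b(c)}{c\,(c-r_+)}=\frac{r_+}2-\Omega^2c(c+r_+)-v^2r_+(r_--c).
\]
The right side is concave in $c$, positive at $c=r_-$, and non-negative at $c=0$ when $2v^2r_-\le1$. Hence $r_3\le c$.

The deformed contours have ${\rm Re}\,r\ge b$, so Eq.~\eqref{ang} applies with $y=b/a$. Their contribution to $Z_\ell$ is $\lesssim e^{-mS_b/2}$.

\emph{Remaining real segments.} These are $[r_+,b]$ for $r_+<b\le r_p$, and the whole exterior for $b>r_p$. Put $c=\min(r,r_p)$, which does not exceed $b$, and take $y=c/a$. The integrand is $\lesssim e^{-2mE}$, with
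\begin{equation}\label{realseg}
E=w_s(r)+w_b(r)+A_b(c/a)\ge\tfrac14S_c+w_b(r).
\end{equation}
The inequality holds because $A_b(y)$ increases with $b$. These segments therefore also contribute $\lesssim e^{-mS/2}$. Finally, $A_b(r_+/a)$ grows linearly at large $b$, so the sum over $\ell$ converges geometrically. This establishes $\F\lesssim e^{-mS}$.

\subsection{Saturation of the bound}

Because $S_b$ is continuous, it suffices to find multipoles with $|Z_\ell|\doteq e^{-mS_b/2}$ for values of $b$ arbitrarily close to the minimum. Below, $p=\psi_1/\psi$ and $q=\psi_2/\psi$.

\emph{Case $r_+<b<r_p$.} By Eq.~\eqref{realseg}, the real segment is exponentially smaller than the rest. The two vertical rays join into one line. The integrand then has nondegenerate maxima at $r=b$, $x=\pm ib/a$, which lie on the complexified singularity $r^2+a^2x^2=0$. The maximum with $\bz=0$ dominates, through the double pole
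\[
\T\simeq-2(1-x^2)\,\zeta\,\psi^2\,pq\,(q-iap)/\bz^2 .
\]
At this point, with $\Delta_0=b^2+a^2$,
\[
p=m\frac{\sqrt{V_s}+i\hat K}{\Delta},\qquad
q=iam\frac{a\sqrt{-\Theta_s}+i\hat K}{\Delta_0}.
\]
Neither vanishes, and ${\rm Re}(q-iap)=am\hat K(\Delta^{-1}-\Delta_0^{-1})>0$. Setting $x=ib/a+u$, we are left with
\[
\iint\frac{e^{-m(\beta_1t^2+\beta_2u^2)}}{(t+au-i0)^2}\,dt\,du=-\frac{2\pi\sqrt{\beta_1\beta_2}}{\beta_2+a^2\beta_1}\neq0 ,
\]
where $\beta_1,\beta_2>0$ are the curvatures of the exponent. All other terms of Eq.~\eqref{source} are smaller by at least $m^{-1/2}$.

\emph{Case $0<b<r_+$.} The horizon now contributes. For $\varrho^2\equiv r-r_+=O(m^{-2})$, the radial equations give $R\propto I_0(k_s\varrho)$ and $R^\uparrow\propto\varrho^2K_2(k_g\varrho)$, where $k_s,k_g\propto m$ and
\[
\cos^2\vartheta\equiv\frac{k_g^2}{4k_s^2}=\frac{r_+^2+4v^2b^2}{r_+^2+4v^2r_+^2}<1 .
\]
The source is dominated by $(1-x^2)(\zeta/\bz)\,q^2Y_s^2(R'^2-RR'')$. The two sides of the real axis combine into
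\[
\int_0^\infty\! u\,J_2(k_gu)\,[J_1^2-J_0J_2](k_su)\,du=\frac{2\sin\vartheta}{\pi k_gk_s}\ne0 .
\]
Here we used Neumann's product formula, which gives $[J_1^2-J_0J_2](s)=\frac4\pi\int_0^{\pi/2}J_2(2s\cos\theta)\sin^2\theta\,d\theta$, and the Bessel closure relation. The two angular saddles multiply this result by nonzero factors whose rapid dependence on $\ell$ is $(\pm i)^\ell$.

The point $r_-$ does not contribute, since the local exponents of $R^\uparrow$ and $\T$ cancel there. The only other terms of the same exponential size come from the stationary point $r=b$. They carry an extra phase, whose increment per unit $\ell$ is proportional to $\int_b^{r_+}dr/\sqrt{-V_b}$. This increment is analytic in $b$, positive, and tends to zero as $b\to r_+$. Except at isolated values of $b$, it is therefore not a multiple of $\pi$. The various terms are then independent exponentials in $\ell$, and they cannot cancel for every member of a block of consecutive multipoles.

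This completes the derivation of Eq.~\eqref{main}.

\subsection{The prefactor}

For the fundamental tone we can also determine the prefactor. With $\xi=\alpha^2/m$, we find
\begin{equation}\label{composite}
\F\simeq\F_{\rm flat}\left(\frac{2m^2+1}{2m-1}\right)^{2}e^{-m(S_0+4\ln2v)}\,\G(\xi)^2 .
\end{equation}
Here $S_0$ is evaluated at the spin for which $v_c=v$, and
\begin{align}
\G(\xi)&=\frac1{i\sqrt{2\pi\xi}}\int_{2-i\infty}^{2+i\infty}\frac{(2z-1)\,e^{\xi g(z)}}{(z^2-1)^{3/2}}\,dz,\label{G}\\
g(z)&=\tfrac32\ln z+z-z^{-1}+\tfrac18(z^2-z^{-2}).\nonumber
\end{align}
Equation~\eqref{composite} is asymptotically exact as $m\to\infty$ at fixed $\xi$, and also as $\alpha\to0$ at fixed $m$. Elsewhere it is an interpolation, for which we have no error bound. We start with the second limit, which serves as a check on the first.

\emph{Fixed $m$.} In this paragraph we use units $\mu=1$, so that $M=\alpha$. The spin is $\chi=O(\alpha)$ and does not enter at leading order. For $a=0$ we have $q=m/(1-x)$, and Eq.~\eqref{source} becomes
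\begin{align}
\T&=m^2\,\frac{1+x}{1-x}\,Y_s^2R^2\B,\nonumber\\
\B&=\frac{p^2}{m}-\Big(1-\frac1m\Big)\Big(p'+\frac{2p}r\Big)-\frac1{r^2}.\label{B}
\end{align}
Only $\ell=2m$ is excited. The angular projection of $Y_s^2(1+x)/(1-x)$ has square
\[
\frac{[(2m+1)!]^2(2m+2)!\,(2m-2)!}{4\pi(m!)^4(4m+1)!}.
\]
To first order in $M$, the Klein--Gordon equation and the hydrogenic normalization give
\begin{align*}
R&=Cr^m\Big[1-M\Big(\frac mr+\frac r{m+1}\Big)\Big],\\
C^2&=\frac{M_S}{2(2m+2)!}\Big(\frac{2\alpha}{m+1}\Big)^{2m+3}.
\end{align*}
Inserting $p=R'/R+i(1+2M/r)$ in Eq.~\eqref{B}, we get
\begin{multline*}
\frac{R^2\B}{C^2r^{2m}}=\frac{2i/r-1}{m}+M\Big[\frac{2m}{r^3}+\frac{2i}{mr^2}\\
+\frac{(2m^2-2m-6)/r+2r-6i}{m(m+1)}\Big].
\end{multline*}
The cloud is much larger than a wavelength, so the radial integral reduces to the Abel-regularized moments $\I_j=\int R^{\rm in}r^jdr$. Integrating the Teukolsky equation by parts gives, to $O(M)$,
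\begin{multline*}
4\I_{j+2}-8i\I_{j+1}+(j+2-2m)(j+3+2m)\I_j\\
=-M\left[8\I_{j+1}+8i\I_j-2j(j+2)\I_{j-1}\right].
\end{multline*}
The case $j=2m-2$ shows that the $O(M^0)$ part of the integral cancels, leaving a term of order $M$. In all such terms we may use the $M=0$ relations
\begin{align*}
\I_{2m}&=2i\I_{2m-1},\qquad \I_{2m+1}=-(m+\tfrac92)\I_{2m-1},\\
\I_{2m-1}&=m\I_{2m-3}+2i\I_{2m-2}.
\end{align*}
The result is
\begin{equation}\label{LO}
\int R^{\rm in}R^2\B\,dr=\alpha C^2\,\frac{2m^2+1}{m(m+1)}\,\I_{2m-1}.
\end{equation}
In flat space $R^{\rm in}\propto r^{2m+2}e^{2ir}{}_1F_1(2m-1;4m+2;-4ir)$, which gives $|\I_{2m-1}|=16(2m-2)!$. Substituting in Eq.~\eqref{Z} reproduces Eq.~\eqref{composite} with its last two factors equal to one. For $m=1$ the coefficient of $\alpha^{14}$ is $9/640$. This differs from the value $(484+9\pi^2)/23040$ of the approximate calculation in Ref.~\cite{BCP}.

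\emph{Fixed $\xi$.} Now $v$ and $a$ are both $O(m^{-1/2})$. Each extra unit of $\ell$ gains a factor $O(1/v)$ in the radial function, and loses a factor $O(av)$ or $O(a/\sqrt m)$ in the angular overlap. Multipoles $\ell>2m$ therefore carry a fraction $O(1/m)$ of the power.

For $\ell=2m$ we put the contour on a vertical line, on which $r=O(M)$ dominates. We set $r/M=1+\cosh\eta$ and $z=e^\eta$. Keeping the $O(m)$ parts of the separation constants, the WKB solutions are
\begin{align*}
R&\simeq C\,(Mz/2)^m(1-z^{-2})^{-1/2}e^{\delta_s},\\
R^\uparrow&\simeq D\,\Delta\,(Mz/2)^{-2m-1}(1-z^{-2})^{-1/2}e^{\delta_g}.
\end{align*}
The constant $D$ is the coefficient of $r^{1-2m}$ in the flat-space $R^\uparrow$ at small $r$. In units $\mu=1$,
\[
|D|=\frac{16^{1-m}(4m)!}{(2m+2)!}\simeq\frac{|\I_{2m-1}|}{\sqrt{2\pi m}} .
\]
The constants $C$ and $D$ already contain the terms $\ln(2/v^2)-1$ and $\ln(4/v)-1$ of the two tunneling integrals. The remainder of the action is
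\[
2\delta_s+\delta_g=-\frac m2(S_0+4\ln2v)+\xi\int_0^\eta(1+\cosh\eta')^2d\eta' ,
\]
and the last integral is $g(z)$. Since $Mp\simeq m/\sinh\eta$, Eq.~\eqref{B} gives $M^2\B\simeq m(2-1/z)/\sinh^3\eta$. Multiplying these factors, the radial integral has modulus
\[
2\alpha\,C^2\sqrt{2\pi m}\,|D\,\G(\xi)|\,e^{-m(S_0+4\ln2v)/2}.
\]
This gives Eq.~\eqref{composite} at large $m$. As $\xi\to0$ it also agrees with the large-$m$ limit of Eq.~\eqref{LO}, which was obtained without WKB.

To evaluate $\G$, we expand its integrand at large $z$ and use $\int z^{-j}e^{\epsilon z^2}dz=\pi i\,\epsilon^{(j-1)/2}/\Gamma(\frac{j+1}2)$, with $\epsilon=\xi/8$:
\begin{equation}
\G=\epsilon^{-6\epsilon}\left[1+\tfrac{15}4\sqrt{\pi\epsilon}+13.2\,\epsilon+O(\epsilon^{3/2})\right].
\end{equation}
At large $\xi$ the point $z=1$, which is the horizon, dominates and $\G\to2$.

Equation~\eqref{composite} is reasonably accurate even at $m=1$. For $\alpha=0.1$ and $0.2$ we have $S_0+4\ln2v=1.03$ and $1.85$, so that $10^3\F/\alpha^{14}\approx8.7$ and $7$. The \texttt{SuperRad} fit $\F/\alpha^{14}\approx0.011-0.029\alpha$~\cite{SuperRad,Blas} gives $8.1$ and $5.2$, whereas Eq.~\eqref{flat} gives $1.6$.

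\section{Stochastic GW background}

We now restore $M$. Let $\dot n$ be the BH formation rate per comoving volume, initial mass and initial spin, and let $E_{\rm GW}(t)$ be the energy a BH has radiated by age $t$. The spectrum is~\cite{Blas}
\begin{equation}\label{Omega}
\Omega_{\rm GW}(f)=\frac{\int dM_i\,d\chi_i\int_0^{t_z}dt\;\dot n(t_z-t)\,\dot E_{\rm GW}(t)}{\rho_c\,(1+z)H(z)},
\end{equation}
where $1+z=\omega/\pi f$, $t_z$ is the cosmic time at that redshift, and $\rho_c$ is the critical density.

Two timescales determine $E_{\rm GW}$. A mode near threshold grows in a time $\tau_{\rm inst}\doteq Me^{2mW}$, with $W=w_s(r_+)$~\cite{ZE,AD,EGS}. By Eq.~\eqref{main}, the saturated cloud radiates in a time $\tau_{\rm GW}\doteq Me^{mS}$. Once the next mode has grown, the BH reabsorbs whatever remains of the cloud. The next mode has the same growth exponent, so a large-$m$ cloud is radiated only if $S<2W$. The prescription of Ref.~\cite{YBC}, which lets each cloud emit until today, implicitly assumes this.

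Table~\ref{tab} shows that the inequality holds for the fundamental tone at the tabulated spins, but narrowly. At $\chi=0.9$ the margin $2W-S$ is $0.24$, whereas Eq.~\eqref{flat} would give $2.4$. With the lowest multipole alone the inequality would fail, since $S_0>2W$ there.

The table also shows that marginally bound overtones grow exponentially faster than the fundamental tone. That overtones can win at higher $m$ is known~\cite{ABH}. Following the WKB analyses of Refs.~\cite{ZE,AD}, we take the modes with $\omega\simeq\mu\simeq m\Omega_{\rm H}$ to be the fastest.

Our result shows that these overtones also radiate before being reabsorbed. Their margin $2W-S$ is at least $0.8$ in the table, and tends to $4\ln2$ as $\chi\to0$. As $\chi\to1$ we find $2W\to\pi(2-\sqrt2)$, in agreement with Ref.~\cite{AD}, while $S\le S_{r_+}\to4A_1(1)<0.8$. We have checked the inequality at these spins and in both limits, but have not proved it for every spin. Given this inequality, the large-$m$ background of a free field is carried by the overtones that Ref.~\cite{YBC} neglected.

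The sum over modes can then be done in closed form. All the extracted energy is radiated, and each mode lowers the spin by a fraction $O(1/m)$ with $dM=\Omega_{\rm H}dJ$. Such a process preserves the horizon area~\cite{Christodoulou}, so $M^2(1+\kappa)$ is constant. By age $t$ the cascade has reached the mode with $2mW=\ln(t/M)$, where $m=\mu/\Omega_{\rm H}$. Therefore
\begin{align}
E_{\rm GW}(t)&=M_i\left[1-\sqrt{\frac{1+\kappa_i}{1+\kappa(t)}}\right],\label{E}\\
M\mu&=h[\chi(t)]\,\ln\frac tM,\qquad h=\frac{M\Omega_{\rm H}}{2W}\Big|_{v=\Omega},\label{h}
\end{align}
with $M=M_i-E_{\rm GW}$. This holds to leading order in $\ln(t/M)$, after averaging over individual clouds. A BH contributes only if $M_i\mu<h(\chi_i)\ln(t/M_i)$. Equations~\eqref{Omega}--\eqref{h} give the large-$m$ SGWB for any BH population, with no sum over modes.

\section{Observational implications}

For $\chi_i=0.4$, $0.7$, $0.9$ and $0.99$, Table~\ref{tab} gives $h=0.0136$, $0.041$, $0.095$ and $0.194$. Keeping only $n=m+1$ would replace $h$ by $v_c/2W$. At leading order, the overtones thus raise the largest boson mass to which a BH responds by about $7\%$, $10\%$, $14\%$ and $21\%$, respectively. Stellar BHs reach only $m\lesssim10$, so the neglected powers of $m$ can change these percentages appreciably.

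The effect on individual clouds is larger. For the fundamental tone, $S-S_{\rm flat}$ is $1.7$ at $\chi=0.7$, a spin typical of merger remnants, and $2.7$ at $\chi=0.99$. Up to powers of $m$, Eq.~\eqref{flat} overestimates the luminosity of such clouds, and underestimates their lifetime, by $e^{1.7m}$ and $e^{2.7m}$.

Equations~\eqref{E} and~\eqref{h} inherit the free-field assumption of Ref.~\cite{YBC}. Self-interactions~\cite{GBY,CSW}, self-gravity~\cite{FR,Benabou} and GW transitions~\cite{CSW} can empty a level before it annihilates, and those two equations then do not apply. Equations~\eqref{main} and~\eqref{composite} do not depend on the history of the cloud. They give the annihilation coefficients of levels at the superradiant threshold in these more complete models as well.

\section{Conclusions}

We derived the large-$m$ exponent of the GW luminosity of saturated $l=m$ scalar clouds on Kerr, for all overtones and summed over all multipoles. We also obtained the prefactor of the fundamental tone for $\alpha\sim\sqrt m$. These results replace the flat-space luminosity on which the higher-mode SGWB forecast was based, which is too large by a factor exponential in $m$. For a free field, and at the spins we examined, high-$m$ clouds nevertheless radiate before they are reabsorbed. The large-$m$ background then follows from a spin-down at constant horizon area, driven by marginally bound overtones. We have not recomputed signal-to-noise ratios, so we do not quote a revised detector mass window. That requires a numerical population integral, for which Eq.~\eqref{composite} supplies the luminosity of the fundamental tones.

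\end{document}
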